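\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Magneto-transport from inhomogeneous\\[2mm] holography: an optimal bound}

\vspace{8mm}
{\bf Abstract}
\end{center}

We study the DC thermoelectric response of planar holographic media with an inhomogeneous lattice in a magnetic field, without expanding in either. We derive an inequality between the thermal conductivity, the entropy density and the butterfly velocity which the dyonic black brane saturates at every temperature, density and field. It holds for all striped horizons, and for all two-dimensional lattices whose horizon twist is below an explicit threshold. For larger twist it holds up to an explicit factor. For an isotropic response we show that the inequality is complete: any values of the six transport coefficients that obey it are realized by an explicit black brane with two spectator gauge fields. The known massive gravity formul\ae\ are a codimension-two slice of the resulting family.

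\tableofcontents

\section{Introduction and main results}
\label{intro}

Gauge/gravity duality gives access to the DC response of strongly coupled media that do not conserve momentum. For a dyonic black brane of massive gravity, Amoretti and Musso \cite{AM} obtained all six magneto-transport coefficients in closed form. Their expressions depend on the temperature $T$, the entropy density $\cS$, the charge density $\rho$, the magnetic field $B$, a conductivity $\tilde\sigma$ and a drag coefficient $h$. The same expressions hold in other homogeneous models \cite{BDL,KKSS}, and in \cite{AM} they were proposed to be universal among homogeneous systems. Here we ask what replaces them when homogeneity is given up.

For a general lattice the DC response is governed by Stokes equations on the horizon \cite{DG,DGGM,DGGLM}. In a magnetic field these have been solved for Q-lattices and one-dimensional lattices \cite{DGGM,DGGLM}, and two-dimensional lattices have been studied numerically \cite{2D}. The non-perturbative bounds we know of \cite{GLSS,GLS} concern static backgrounds. The closest to our work is that of Grozdanov, Lucas and Schalm \cite{GLS}: an isotropic static horizon with $B=0$ has $\kappa/T\ge 4\pi^2L^2/3$ if the scalar potential obeys $V\ge-6/L^2$.\footnote{We set $2\kappa_4^2=16\pi G=1$. To restore it in the final inequalities, replace $L^2$ by $L^2/2\kappa_4^2$.} They left open the extension to a magnetic field, where the principle of minimal dissipation on which their proof rests is lost.

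Our first main result is an inequality for the longitudinal thermal conductivity $\kappa_L$. In an isotropic medium
\begin{equation}\label{kLiso}
\kappa_L=\bar\kappa_{xx}-\frac{T\alpha_{xx}^2}{\sigma_{xx}}\ ,
\end{equation}
and the general definition is given in Section \ref{tran}. This combination was singled out by Blake, Davison and Sachdev \cite{BDS}, who related it to the butterfly velocity $v_B$ at homogeneous infrared fixed points. We show that
\begin{equation}\label{main}
\boxed{\ \frac{T}{\kappa_L}+\frac{4\pi T^2}{\cS\,v_B^2}\ \le\ \frac{3}{4\pi^2L^2}\ }
\end{equation}
where $v_B^{-2}$ is averaged over directions. The inequality holds for a stable horizon if any one of the following is true:
\begin{itemize}
\item[(a)] the horizon is striped, that is, invariant along one direction;
\item[(b)] the horizon metric is flat;
\item[(c)] the twist one-form $\Omega$ and the local entropy density $s$ of the horizon, defined in Section \ref{model}, satisfy
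\begin{equation}\label{twist}
s_{\max}\,|\Omega|^2_{\max}\le \frac{8\pi^3T^2}{v_B^2}\ .
\end{equation}
\end{itemize}
Static solutions have $\Omega=0$ and always satisfy (c). For every stable horizon, with no condition on the twist, we show that
\begin{equation}\label{general}
\frac{1}{\cN}\,\frac{T}{\kappa_L}+\frac{4\pi T^2}{\cS\,v_B^2}\le\frac{3}{4\pi^2L^2}\ ,\qquad
\cN=\frac{(s_{\max}+s_{\min})^2}{4\,s_{\max}\,s_{\min}}\ .
\end{equation}
Neither inequality assumes isotropy or refers to the size of the unit cell. The bound of \cite{GLS} follows from \eqref{main} by setting $B=0$ and dropping the second term. With that term kept, the Reissner--Nordstr\"om brane saturates the inequality at all temperatures instead of only near extremality.

Our second main result determines the attainable transport coefficients. Consider an isotropic response described, as in \cite{AM}, by six coefficients, with $\sigma_{xx}>0$. Write $\sigma=\sigma_{xx}+i\sigma_{xy}$, and similarly for $\alpha$ and $\bar\kappa$. The responses of the horizons of type (a), (b) or (c) are \emph{exactly} those of the form
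\begin{gather}
\sigma=\Sigma+\frac{q^2}{H}\ ,\qquad \alpha=\frac{\cS\, q}{H}\ ,\qquad \frac{\bar\kappa}{T}=\frac{\cS^2}{H}\ ,\label{form}\\
\Sigma=\tilde\sigma+i\tilde\theta\ ,\qquad q=\tilde\rho+i\tilde B\,\Sigma\ ,\qquad H=h+ih_\perp-i\tilde B\,q\ ,\label{form2}
\end{gather}
with six real parameters in the domain
\begin{equation}\label{domain}
\tilde\sigma>0\ ,\qquad h>0\ ,\qquad
\frac{h^2+h_\perp^2}{h}+\frac{|q|^2}{\tilde\sigma}\le \frac{3\,\cS^2}{4\pi^2L^2}-\frac{4\pi\cS\,T^2}{v_B^2}\ .
\end{equation}
The formul\ae\ of \cite{AM} are the case $h_\perp=\tilde\theta=0$, $\tilde\rho=\rho$, $\tilde B=B$. By itself, \eqref{form} is a change of variables. The content of the statement is the domain \eqref{domain}: no horizon in the class lies outside it, and every point in it is attained if spectator gauge fields are allowed. Within this class of models, therefore, \eqref{main} cannot be improved.

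Two ingredients of the proof come from \cite{GLS}: the use of a harmonic flow on the horizon, and the use of horizon stability weighted by the norm of that flow. We add an estimate that needs no variational principle, a treatment of the Coriolis force that acts on a magnetized horizon, and a quantitative form of stability that brings in $v_B$.

Section \ref{model} describes the models and the horizon data. Section \ref{thermo} derives the consequence of stability that we need, and Section \ref{tran} proves \eqref{main} and \eqref{general}. Section \ref{uni} proves the second result. Section \ref{pheno} applies the bound to the cuprate scalings proposed in \cite{AM}, and Section \ref{discu} states what remains open. The Appendix treats the fluctuation equations.

\section{The holographic model}
\label{model}

We allow any number of neutral scalars $\phi^I$ and abelian gauge fields $A^a$, together with a graviton mass:
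\begin{align}\label{action}
S={}&\int d^4x\sqrt{-g}\left[R-V-\frac12G_{IJ}\,\partial\phi^I\!\cdot\partial\phi^J+2\beta\,\mathcal D-\frac14Z_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}\right]\nonumber\\
&-\frac12\int\theta_{ab}\,F^a\wedge F^b\ .
\end{align}
The couplings $V$, $G$, $Z$, $\theta$ depend on the scalars. The matrices are symmetric, and $G$ and $Z$ are positive definite. The mass term has $\beta\le0$ and
$\mathcal D=[\det(\partial\Phi^A\!\cdot\partial\Phi^B)]^{1/2}>0$, with two St\"uckelberg fields $\Phi^A$. In the gauge $\Phi^A=x^A$ it is the mass term of \cite{Vegh} used in \cite{AM}. We assume $V\ge-6/L^2$; only the horizon average of this condition is used. The measured current is dual to $A^1$, and no electric field is applied to the other gauge fields.

The backgrounds are the holographic lattices of \cite{DGGM,DGGLM}. They are smooth, stationary and periodic in the two boundary directions $x^i$, and have no NUT charge. They have a single planar Killing horizon at temperature $T>0$, and we assume that their DC conductivities are finite. Modulo the lattice, a section of the horizon is a torus with metric $\gamma_{ij}$, volume form $\epsilon_{ij}$ and Gauss curvature $K$. Norms and contractions are taken with $\gamma$ unless they carry a subscript $0$.

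At proper distance $r$ from the horizon the metric behaves as
\begin{equation}
ds^2\simeq dr^2-r^2\,(2\pi T\,dt-X_i\,dx^i)^2+\gamma_{ij}\,dx^idx^j\ .
\end{equation}
The one-form $X$ is the connection of the normal bundle; in the notation of \cite{DGGLM}, $X=2\pi T\chi^{(0)}$. It is closed for static solutions. It need not be closed when a magnetic field and a charge density coexist on a lattice. Let $E_H^a$ and $B_H^a$ be the normal electric and magnetic fields at the horizon, and define
\begin{equation}
m_{ij}=G_{IJ}\,\partial_i\phi^I\partial_j\phi^J-2\beta\,\mathcal D\,\gamma_{ij}\ ,\qquad
\cQ^2=Z_{ab}\,(E_H^aE_H^b+B_H^aB_H^b)\ .
\end{equation}
Both are non-negative. The bulk energy density on the bifurcation surface is
\begin{equation}\label{energy}
\varepsilon=V+\tfrac12\tr m+\tfrac12\cQ^2\ .
\end{equation}

By the uniformization theorem there are coordinates $y=Mx+(\text{periodic})$, with $M$ a constant matrix, in which
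\begin{equation}
\gamma_{ij}=\lambda\,\delta_{ij}\ ,\qquad \lambda=e^{2\omega}\ .
\end{equation}
We scale them so that $\det M=1$. Determinants of constant tensors and areas in momentum space are then the same in $x$ and in $y$. We write $\av{\cdot}$ for the average over a cell with measure $d^2y$, and a subscript $0$ for flat contractions. Thus $|\xi|^2=|\xi|_0^2/\lambda$ for a one-form $\xi$, and $\xi$ is divergence-free for $\gamma$ exactly when it is so for $\delta_{ij}$. A divergence-free form of zero mean is called co-exact; it is orthogonal to every closed form in the flat product.

The local entropy density is $s=4\pi\lambda$. The \emph{twist} $\Omega$ is the unique co-exact form with $d\Omega=dX$.

\section{Thermodynamics and horizon stability}
\label{thermo}

The entropy density is $\cS=4\pi\av\lambda$. In a homogeneous brane, positivity of the temperature limits the charges and the graviton mass at given $\cS$. For an inhomogeneous horizon the same role is played by stability.

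Displace the bifurcation surface by an amount $\psi(x)$ along one null normal. The variation of the other null expansion is $\mathcal L\psi$, where
\begin{equation}\label{Lop}
\mathcal L=-(\nabla-X)^2+K-\tfrac12\varepsilon\ .
\end{equation}
This is the stability operator of \cite[Lemma 3.1]{AMS}, combined with Einstein's equations $2G_{\mu\nu}=T_{\mu\nu}$. For a real covector $k$, the operator $e^{-k\cdot x}\mathcal Le^{k\cdot x}$ acts on periodic functions. By \cite[Lemma 4.1]{AMS} it has a real principal eigenvalue $\Lambda(k)$ with a positive eigenfunction $\psi_k$. We call the horizon \emph{stable} if $\Lambda(0)>0$, and assume this throughout. It is the usual condition for the horizon to be locally outermost. In the static case it is the strict form of the area-minimizing property used in \cite{GLS}.

In terms of the periodic one-form $Y_k=X-k-d\log\psi_k$, the eigenvalue equation reads
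\begin{equation}\label{riccati}
\Lambda(k)=K-\tfrac12\varepsilon+\nabla\!\cdot Y_k-|Y_k|^2\ ,
\end{equation}
a rewriting familiar from \cite{GS}. The right-hand side is concave in $Y_k$. The principal eigenvalue of an operator $\mathcal O$ equals $\sup_{\psi>0}\min_x(\mathcal O\psi/\psi)$ \cite[eq.~(13)]{AMS}, so $\Lambda$ is concave in $k$. Hence
\begin{equation}
\mathcal B=\{k:\ \Lambda(k)\ge0\}
\end{equation}
is a convex neighbourhood of the origin. We will see below that it is bounded.

The set $\mathcal B$ determines the butterfly velocity. A horizon shock wave is obtained by gluing the spacetime to itself with a shift $\psi$ along the generators \cite{DtH}. Its source is the jump in the transverse null expansion \cite{BI}, so away from sources $\mathcal L\psi=0$. Its amplitude grows as $e^{2\pi Tt}$ \cite{SS}. The plane-fronted shocks are therefore $e^{2\pi Tt+k\cdot x}\psi_k$ with $k\in\partial\mathcal B$, and their fronts move with speed $2\pi T/|k|$ in the boundary coordinates. (For stripes, compare \cite{LS}.) We define $v_B$ by averaging the inverse squared speed over the direction of $k$. Equivalently,\footnote{Reversing the sign convention for $X$ replaces $\mathcal L$ by its adjoint and $\mathcal B$ by $-\mathcal B$, which changes nothing below. With \eqref{kB} as a definition, our inequalities also hold in the marginal case $\Lambda(0)=0$.}
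\begin{equation}\label{kB}
\pi k_B^2=\text{Area}(\mathcal B)\ ,\qquad v_B=\frac{2\pi T}{k_B}\ ,\qquad
\frac{k_B^2}{4\pi^2\av\lambda}=\frac{4\pi T^2}{\cS\,v_B^2}\ .
\end{equation}

Now average \eqref{riccati} with the flat measure. Since $K=-\lambda^{-1}\partial^2\omega$ and $\nabla\cdot Y=\lambda^{-1}\partial_iY_i$, integration by parts gives
\begin{equation}
\av K=-2\av{|d\omega|^2}\ ,\qquad \av{\nabla\!\cdot Y}=2\av{Y\!\cdot d\omega}\ .
\end{equation}
Using \eqref{energy} and completing the square, we obtain
\begin{equation}\label{sum}
\Lambda(k)+\frac{\cC}{4}+\av{|Y_k-d\omega|^2}=-\frac12\av V\le\frac{3}{L^2}\ ,\qquad
\cC\equiv\av{4|d\omega|^2+\tr m+\cQ^2}\ .
\end{equation}
Here $Y_k-d\omega=\Omega+D$, where $D$ is closed and has mean $\av X-k$. Define a number $N_0$ and a positive matrix $\Gamma$ by
\begin{equation}\label{N0}
N_0=\min_{dD=0}\av{|\Omega+D|^2}\ ,\qquad
\Gamma^{ij}p_ip_j=\min_{dD=0,\ \av D=p}\av{|D|^2}\ .
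\end{equation}
If $D_*$ attains the first minimum, then $\av{|\Omega+D|^2}=N_0+\av{|D-D_*|^2}$ for every closed $D$. With $k_*=\av{X-D_*}$, equation \eqref{sum} shows that every $k\in\mathcal B$ satisfies
\begin{equation}
\Gamma^{ij}(k-k_*)_i(k-k_*)_j\le\frac{3}{L^2}-\frac{\cC}{4}-N_0\ .
\end{equation}
So $\mathcal B$ lies inside an ellipse. Comparing areas gives
\begin{equation}\label{stab}
\frac{\cC}{4}+N_0+k_B^2\sqrt{\det\Gamma}\le\frac{3}{L^2}\ .
\end{equation}

\section{Transport coefficients}
\label{tran}

\subsection{Thermoelectric response}

Apply an electric field $E^a=\delta^a_1E$ and a thermal drive $\zeta=-\nabla T/T$. The response is determined by a velocity $v^i$, a pressure $p$ and potentials $\varphi^a$, all periodic on the horizon. Define the shear and the comoving electric field,
\begin{equation}
u_{ij}=\nabla_{(i}v_{j)}\ ,\qquad e^a=E^a+d\varphi^a+B_H^a\,\epsilon v\ ,
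\end{equation}
where $(\epsilon v)_i=\epsilon_{ij}v^j$. The horizon equations are
\begin{gather}
-2\nabla^ju_{ij}-2(dX)_{ij}v^j+m_{ij}v^j+\nabla_ip=4\pi T\zeta_i+Z_{ab}\big[(E_H^a+B_H^a\epsilon)\,e^b\big]_i\ ,\label{stokes}\\
\nabla\!\cdot v=0\ ,\qquad\nabla\!\cdot j_a=0\ ,\qquad j_a=\varrho_a\,v+(Z_{ab}+\theta_{ab}\,\epsilon)\,e^b\ ,\label{cons}
\end{gather}
with $\varrho_a=Z_{ab}E_H^b+\theta_{ab}B_H^b$. The boundary transport currents, with the magnetization parts subtracted, equal the horizon fluxes:
\begin{equation}\label{flux}
J^i=\av{\lambda j_1^i}=(\sigma E+T\alpha\zeta)^i\ ,\qquad
Q^i=4\pi T\av{\lambda v^i}=(T\bar\alpha E+T\bar\kappa\zeta)^i\ .
\end{equation}
For one gauge field and $\beta=0$ these are equations (3.3), (3.4) and (2.23) of \cite{DGGLM}. We have only rewritten the Lorentz force, using
\begin{equation}
\varrho_a(E^a+d\varphi^a)+B_H^a\,\epsilon j_a=Z_{ab}(E_H^a+B_H^a\epsilon)\,e^b\ .
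\end{equation}
The extension to \eqref{action} is given in the Appendix.

From \eqref{cons} we have, pointwise,
\begin{equation}
j_a\cdot(E^a+d\varphi^a)=Z_{ab}\,e^a\!\cdot e^b+v\cdot Z_{ab}(E_H^a+B_H^a\epsilon)\,e^b\ .
\end{equation}
Contracting \eqref{stokes} with $v$ and integrating then gives the dissipated power, as in \cite{DGGM}:
\begin{equation}\label{power}
\cP\equiv E_iJ^i+\zeta_iQ^i=\av{\lambda\left(2u_{ij}u^{ij}+m_{ij}v^iv^j+Z_{ab}\,e^a\!\cdot e^b\right)}\ .
\end{equation}
We define the longitudinal thermal conductivity through the least power dissipated at a given thermal gradient:
\begin{equation}\label{kL}
T\kappa_L^{ij}\zeta_i\zeta_j=\min_E\cP(E,\zeta)\ ,\qquad \kappa_L=\sqrt{\det\kappa_L^{ij}}\ .
\end{equation}
For an isotropic response with $\bar\alpha=\alpha$ the Hall terms cancel in $\cP$, leaving $\cP=\sigma_{xx}E^2+2T\alpha_{xx}E\cdot\zeta+T\bar\kappa_{xx}\zeta^2$. Then \eqref{kL} reduces to \eqref{kLiso}.

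\subsection{Thermal conductivity}

The system \eqref{stokes}--\eqref{cons} is not self-adjoint, and its solution does not minimize \eqref{power}. We instead project the force balance on a fixed flow, and show that every force is controlled by the dissipation.

Let $w$ be a one-form with constant components in the $y$ coordinates and $|w|_0=1$. It is closed and divergence-free, and $\lambda|w|^2=1$. For any one-form $\xi$ define the symmetric traceless tensor
\begin{equation}\label{circ}
(w\circ\xi)_{ij}=w_i\xi_j+w_j\xi_i-\gamma_{ij}\,w\cdot\xi\ ,\qquad |w\circ\xi|^2=2|w|^2|\xi|^2\ .
\end{equation}
The Christoffel symbols of $e^{2\omega}\delta_{ij}$ give
\begin{equation}\label{id1}
\nabla_iw_j=-(w\circ d\omega)_{ij}\ .
\end{equation}

The Coriolis force $(dX)_{ij}v^j$ does no work and is absent from \eqref{power}, so it needs a separate identity. Take $\xi=\Omega+c$ with $c$ a constant one-form, so that $d\xi=dX$ and $\nabla\cdot\xi=0$. Then
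\begin{align}
w^i(dX)_{ij}&=\nabla^i(w_i\xi_j)-\nabla_j(w\cdot\xi)+\xi^i\nabla_jw_i\nonumber\\
&=\nabla^i(w\circ\xi)_{ij}\ .\label{id2}
\end{align}
The first line uses $\nabla\cdot w=0$. The second uses $\xi^i\nabla_jw_i=\xi^i\nabla_iw_j=\nabla^i(\xi_iw_j)$. After projection on $w$, the Coriolis force thus couples to $v$ only through its shear.

Contract \eqref{stokes} with $w$ and integrate over the horizon. The pressure drops out. Integrating by parts with \eqref{id1} and \eqref{id2}, we find
\begin{align}
4\pi T\,(w\cdot\zeta)_0=\Big\langle\lambda\Big(&2u^{ij}\big[w\circ(\xi-d\omega)\big]_{ij}+m_{ij}v^iw^j\nonumber\\
&-Z_{ab}\,\big[(E_H^a-B_H^a\epsilon)w\big]\cdot e^b\Big)\Big\rangle\ .\label{proj}
\end{align}
The right-hand side is the bilinear form whose quadratic form is \eqref{power}. Moreover,
\begin{equation}
Z_{ab}\big[(E_H^a-B_H^a\epsilon)w\big]\cdot\big[(E_H^b-B_H^b\epsilon)w\big]=\cQ^2|w|^2\ ,\qquad m_{ij}w^iw^j\le|w|^2\tr m\ .
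\end{equation}
The Cauchy--Schwarz inequality and $\lambda|w|^2=1$ therefore give, for every $E$,
\begin{equation}
16\pi^2T^2\,(w\cdot\zeta)_0^2\le\cP\,\av{4|\xi-d\omega|^2+\tr m+\cQ^2}=\cP\left(\cC+4\av{|\xi|^2}\right).
\end{equation}
The cross term vanishes because $\av{\xi\cdot d\omega}=-\frac12\av{\xi_i\,\partial_i\lambda^{-1}}=0$. Choosing $w$ parallel to $\zeta$ bounds the matrix $\kappa_L^{ij}$ from below by a multiple of $\delta^{ij}$. Taking the determinant and the best $c$,
\begin{equation}\label{trans}
\frac{4\pi^2T}{\kappa_L}\le\frac{\cC}{4}+N_1\ ,\qquad N_1=\min_{c}\av{|\Omega+c|^2}\ .
\end{equation}
The same quantity $\cC$ appears in \eqref{stab}. Eliminating it removes all reference to the matter fields:
\begin{equation}\label{master}
\frac{4\pi^2T}{\kappa_L}+k_B^2\sqrt{\det\Gamma}\le\frac{3}{L^2}+N_1-N_0\ .
\end{equation}

\subsection{The contribution of the twist}

It remains to estimate $\Gamma$ and $N_1-N_0$. Both estimates involve the variance of $\delta\lambda=\lambda-\av\lambda$.

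The matrix $\Gamma$ is the effective conductivity of a flat medium with local resistivity $\lambda$, so we can use a trial current, as is standard for composites \cite{Milton}. If $j$ is divergence-free with mean $n$ and $D$ is closed with mean $p$, then $(p\cdot n)_0^2\le\av{|D|^2}\av{\lambda|j|_0^2}$. Hence $n\Gamma^{-1}n\le\av{\lambda|j|_0^2}$. Let $\Pi$ be the flat orthogonal projector on co-exact forms. For a unit vector $n$ take $j=n-\Pi(n\,\delta\lambda)/\lambda_{\max}$. Expanding, and using $\lambda\le\lambda_{\max}$ in the quadratic term,
\begin{equation}
n\Gamma^{-1}n\le\av\lambda-\frac{\av{|\Pi(n\,\delta\lambda)|_0^2}}{\lambda_{\max}}\ .
\end{equation}
On each non-zero Fourier mode $\Pi$ has rank one. Summing over two orthogonal $n$ thus gives $\tr\Gamma^{-1}\le2\av\lambda-\av{\delta\lambda^2}/\lambda_{\max}$, and
\begin{equation}\label{Gam}
\sqrt{\det\Gamma}\ge\frac{2}{\tr\Gamma^{-1}}\ge\frac{1}{\av\lambda}+\frac{\av{\delta\lambda^2}}{2\lambda_{\max}\av\lambda^2}\ .
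\end{equation}

Next, $\Omega$ is co-exact, so $\av{\lambda\,\Omega\cdot D}=0$ for closed $D$. This means $\av{\Omega\cdot D}=-\av{\delta\lambda\,\Omega\cdot D}/\av\lambda$. Since $N_1\le\av{|\Omega|^2}$,
\begin{equation}\label{defect}
N_1-N_0\le\av{\frac{2\,\delta\lambda}{\av\lambda}\,\Omega\cdot D_*-|D_*|^2}\le\frac{\av{\delta\lambda^2}}{\av\lambda^2}\,|\Omega|_{\max}^2\ .
\end{equation}
Inserting \eqref{Gam} and \eqref{defect} in \eqref{master}, and using \eqref{kB}, we find for every stable horizon
\begin{equation}\label{explicit}
\frac{T}{\kappa_L}+\frac{4\pi T^2}{\cS\,v_B^2}\le\frac{3}{4\pi^2L^2}
-\frac{\av{\delta\lambda^2}}{4\pi^2\av\lambda^2}\left(\frac{k_B^2}{2\lambda_{\max}}-|\Omega|_{\max}^2\right).
\end{equation}
The last term vanishes for a flat horizon, and the bracket is non-negative exactly when \eqref{twist} holds. This proves \eqref{main} in cases (b) and (c).

Condition \eqref{twist} holds strictly when $\Omega=0$. Along a smooth family of solutions it therefore holds in a finite range of magnetic fields around any static lattice, however strong. It also holds in a finite range of lattice amplitudes around a homogeneous brane in any magnetic field.

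In case (a) there is a Killing vector of $\gamma$ that preserves $dX$. It is a holomorphic vector field on a torus, hence constant, and we rotate it to $\partial/\partial y^2$. Then $\lambda=\lambda(y^1)$ and $\Omega=\Omega_2(y^1)\,dy^2$. Choose $\xi=(\Omega_2+c_2)\,dy^2$ with $\av{\xi/\lambda}=0$. The form $\xi/\lambda$ is co-exact, so $\av{\xi\cdot D}=0$ for all closed $D$. Thus $\xi$ attains the first minimum in \eqref{N0}, and $N_1=N_0$. Equations \eqref{master} and \eqref{Gam} now give \eqref{main} for any size of the twist.

Finally we prove \eqref{general}. Orthogonality and Cauchy--Schwarz give
\begin{equation}
\av{|\Omega|_0^2}^2=\av{\big(\Omega\cdot(\Omega+D_*)\big)_0}^2\le\av{\lambda|\Omega|_0^2}N_0\ .
\end{equation}
Multiply $\lambda+\lambda_{\max}\lambda_{\min}/\lambda\le\lambda_{\max}+\lambda_{\min}$ by $|\Omega|_0^2$, average, and apply the arithmetic--geometric mean inequality. The result is the Kantorovich inequality
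\begin{equation}
\av{\lambda|\Omega|_0^2}\av{|\Omega|^2}\le\cN\av{|\Omega|_0^2}^2\ .
\end{equation}
Together these imply $N_1\le\av{|\Omega|^2}\le\cN N_0$. As $\cN\ge1$, equation \eqref{trans} gives $4\pi^2T/\kappa_L\le\cN(\cC/4+N_0)$. Then \eqref{general} follows from \eqref{stab} and \eqref{Gam}.

\section{Structure of the thermoelectric transport coefficients}
\label{uni}

In this section the response is isotropic with $\bar\alpha=\alpha$, so that there are six coefficients. By the Onsager relations \cite{DGGLM}, this holds for square or hexagonal lattices invariant under a reflection combined with time reversal. We identify vectors with complex numbers in such a way that $\epsilon$ acts as multiplication by $i$.

\subsection{Homogeneous horizons}

For uniform isotropic horizon data, set $\rho_a=\lambda\varrho_a$, $B^a=\lambda B_H^a$ and $\lambda m_{ij}=h_0\delta_{ij}$. The graviton mass gives $h_0=-\beta\cS/2\pi$. Equations \eqref{stokes}--\eqref{flux} become algebraic:
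\begin{equation}\label{alg}
e^a=E^a+iB^av\ ,\quad J_a=\rho_av+\Sigma_{ab}e^b\ ,\quad Q=\cS Tv\ ,\quad h_0v=\cS T\zeta+q_ae^a\ ,
\end{equation}
where $\Sigma_{ab}=Z_{ab}+i\theta_{ab}$ and $q_a=\rho_a+i\Sigma_{ab}B^b$. For one gauge field with $Z=\tilde\sigma$ and $\theta=0$ the solution is \eqref{form} with
\begin{equation}
q=\rho+iB\tilde\sigma\ ,\qquad H=h_0+B^2\tilde\sigma-iB\rho\ .
\end{equation}
Its real and imaginary parts are equations (1.1)--(1.3) of \cite{AM}. They give $\cS^2T/\kappa_L=h_0+|q|^2/\tilde\sigma$, as noted in \cite{BDS}. From \eqref{riccati} with $V=-6/L^2$ we have $k_B^2/\lambda=3/L^2-(2h_0+|q|^2/\tilde\sigma)/4\lambda^2$. Therefore
\begin{equation}
\frac{T}{\kappa_L}+\frac{4\pi T^2}{\cS\,v_B^2}=\frac{3}{4\pi^2L^2}-\frac{h_0}{\cS^2}\ .
\end{equation}
As $\beta\to0$ the inequality \eqref{main} is saturated for all $T$, $\rho$ and $B$.

\subsection{The attainable coefficients}

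Take any horizon obeying \eqref{main}, with $\sigma_{xx}>0$. Since also $\kappa_L>0$, the form $\cP$ is positive definite, and in particular $\bar\kappa\neq0$. We can thus solve \eqref{form} by setting
\begin{equation}
H=\frac{\cS^2T}{\bar\kappa}\ ,\qquad q=\frac{\cS T\alpha}{\bar\kappa}\ ,\qquad \Sigma=\sigma-\frac{T\alpha^2}{\bar\kappa}\ .
\end{equation}
At $Q=0$ the power is $\tilde\sigma|E|^2$, so $\tilde\sigma>0$. Then \eqref{form2} determines $\tilde B=\operatorname{Im}q/\tilde\sigma$, and after that $\tilde\rho$, $h$ and $h_\perp$.

Introduce $v=Q/\cS T$ and $e=E+i\tilde Bv$. The response \eqref{form} is equivalent to
\begin{equation}\label{normal}
J=\tilde\rho\,v+\Sigma\,e\ ,\qquad \cS T\zeta=(h+ih_\perp)\,v-q\,e\ ,
\end{equation}
and the map from $(E,\zeta)$ to $(v,e)$ is invertible. Substitution gives $\cP=h|v|^2+\tilde\sigma|e|^2$, so $h>0$. Minimizing $\cP$ subject to the second equation in \eqref{normal} yields
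\begin{equation}\label{kLform}
\frac{\cS^2T}{\kappa_L}=\frac{h^2+h_\perp^2}{h}+\frac{|q|^2}{\tilde\sigma}\ .
\end{equation}
Hence \eqref{main} is the last inequality in \eqref{domain}.

For the converse, fix $L$, $\cS$, $k_B=2\pi T/v_B>0$ and six parameters obeying \eqref{domain}.\footnote{The prescribed data are $\sigma$, $\alpha$, $\bar\kappa/T$, $\cS$ and $T/v_B$. These are the combinations that do not change under a constant rescaling of time.} Take \eqref{action} with no scalars, $V=-6/L^2$, $\beta=0$ and three gauge fields, with $Z=\text{diag}(\tilde\sigma,1,1)$ and $\theta=\text{diag}(\tilde\theta,0,0)$. Assign the charges
\begin{equation}
(\rho_a,B^a)=(\tilde\rho,\tilde B)\ ,\quad \big(-h_\perp/\sqrt h\,,\ \sqrt h\big)\ ,\quad (\rho_3,0)\qquad\text{for }a=1,2,3\ .
\end{equation}
By \eqref{domain} we can choose a real $\rho_3$ such that
\begin{equation}
W\equiv\frac{|q|^2}{\tilde\sigma}+\frac{h^2+h_\perp^2}{h}+\rho_3^2=\frac{3\,\cS^2}{4\pi^2L^2}-\frac{\cS k_B^2}{\pi}\ .
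\end{equation}
The bulk solution is the dyonic brane
\begin{gather}
ds^2=\frac{L^2}{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+dx^idx^i\Big)\ ,\nonumber\\
f=1-\frac{z^3}{z_h^3}-\frac{Wz_h\,z^3}{4L^2}\Big(1-\frac{z}{z_h}\Big)\ ,\qquad z_h^2=\frac{4\pi L^2}{\cS}\ .
\end{gather}
Its horizon is flat and has no twist. It has entropy density $\cS$ and $\cQ^2=W/\lambda^2$, so \eqref{riccati} gives $\lambda\Lambda(k)=k_B^2-|k|_0^2$. It is therefore stable and has the prescribed $k_B$. Its temperature is $k_B^2z_h/4\pi>0$.

In \eqref{alg} the third gauge field exerts no force. The second exerts the force
\begin{equation}
\big(-h_\perp/\sqrt h+i\sqrt h\big)\,i\sqrt h\,v=-(h+ih_\perp)\,v\ .
\end{equation}
So \eqref{alg} reduces to \eqref{normal}, and the response is \eqref{form}. This proves the second main result.

One can also prescribe the true density and magnetic field of the measured current. Adding a multiple of the second gauge field to the first shifts $B$, and adding a constant to $\theta_{12}$ shifts $\rho$. Both shifts are arbitrary because the second field carries magnetic flux. Neither changes the response, because no electric field is applied to it.

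\subsection{Electromagnetic duality and bounds on individual coefficients}

Let $\hat\rho=1/\sigma$, $\vartheta=-\alpha/\sigma$ and $\kappa=\bar\kappa-T\alpha^2/\sigma$ be the resistivity, the thermopower and the open-circuit thermal conductivity. In terms of $J$ and $\zeta$ the power is
\begin{equation}
\cP=\hat\rho_{xx}J^2+2T\vartheta_{xy}\,J\cdot\epsilon\zeta+T\kappa_{xx}\zeta^2\ .
\end{equation}
Minimizing over $J$ is the same as minimizing over $E$, so $\kappa_L=\kappa_{xx}-T\vartheta_{xy}^2/\hat\rho_{xx}$. Electromagnetic duality \cite{AM,DGGM} exchanges this expression with \eqref{kLiso}, and so leaves $\kappa_L$ invariant. The inequality \eqref{main} takes the two dual forms
\begin{equation}
\bar\kappa_{xx}\ge\kappa_0+\frac{T\alpha_{xx}^2}{\sigma_{xx}}\ ,\qquad
\kappa_{xx}\ge\kappa_0+\frac{T\vartheta_{xy}^2}{\hat\rho_{xx}}\ ,
\end{equation}
where
\begin{equation}
\kappa_0=T\left(\frac{3}{4\pi^2L^2}-\frac{4\pi T^2}{\cS v_B^2}\right)^{-1}>\frac{4\pi^2L^2}{3}\,T\ .
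\end{equation}
Thus the medium is not a thermal insulator in either a closed or an open circuit. The second form also bounds the Nernst signal $\vartheta_{xy}$ from above. Since $\operatorname{Re}\kappa\ge\kappa_0$, the complex thermal resistivity $1/\kappa$ lies in the disc with diameter $[0,1/\kappa_0]$. The thermal Hall resistivity therefore obeys $|(\kappa^{-1})_{xy}|\le1/2\kappa_0$. For unrestricted twist all these statements hold with $\kappa_0/\cN$ in place of $\kappa_0$.

\section{Consequences for holography inspired phenomenology}
\label{pheno}

To compare with the cuprates, the authors of \cite{AM}, following \cite{BD}, gave the parameters of the homogeneous formul\ae\ the scalings
\begin{equation}
\rho=\rho_0\ ,\qquad \tilde\sigma=\frac{\tilde\sigma^0}{t}\ ,\qquad h=\frac{\rho_0^2\,t^2}{\sigma_D^0}\ ,\qquad \cS=\cS_0\,t\ ,\qquad t=\frac{T}{\sqrt{\rho_0}}\ .
\end{equation}
They asked whether a richer holographic model could produce this behaviour. Our bound gives necessary conditions that apply to inhomogeneous candidates as well. By \eqref{kLform}, any model with these transport coefficients has
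\begin{equation}\label{cuprate}
\frac{T}{\kappa_L}=\frac{\rho_0^2}{\cS_0^2}\left(\frac{1}{\sigma_D^0}+\frac{1}{\tilde\sigma^0\,t}+\frac{\tilde\sigma^0B^2}{\rho_0^2\,t^3}\right).
\end{equation}
For a horizon of type (a), (b) or (c), the inequality \eqref{main} then requires
\begin{equation}
c_0\equiv\frac{3\,\cS_0^2}{4\pi^2L^2\rho_0^2}-\frac{1}{\sigma_D^0}>0\ ,\qquad
t>\frac{1}{c_0\,\tilde\sigma^0}\ ,\qquad t^3>\frac{\tilde\sigma^0B^2}{c_0\,\rho_0^2}\ .
\end{equation}
The scalings are not excluded in an intermediate range of temperatures. They must, however, end at a non-zero temperature, which is bounded below by a multiple of $B^{2/3}$. By \eqref{general}, a model of the form \eqref{action} can follow them to $T=0$ only if $-\cN\av V$ diverges at least as fast as \eqref{cuprate}. This needs either a potential unbounded below or an unbounded contrast in the horizon entropy density.

\section{Discussion}
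\label{discu}

When homogeneity is dropped, the formul\ae\ of \cite{AM} are replaced by the family \eqref{form} with the exact domain \eqref{domain}. The reason a bound exists is that one horizon average, $\cC$, controls both the resistance to heat flow and the loss of stability of the horizon. The butterfly velocity measures how much stability is left.

Two limitations should be stated. First, for horizons outside (a), (b) and (c) we have proved only \eqref{general} and \eqref{explicit}, which involve horizon data. The obstruction is the difference $N_1-N_0$. Stability controls the twist only up to an arbitrary closed form, whereas \eqref{id2} needs its divergence-free representative. We do not know whether a complete, strongly twisting solution can violate \eqref{main}. Second, the converse in Section \ref{uni} uses spectator gauge fields. With a single Maxwell field \eqref{main} is still saturated, but we have not shown that every point of \eqref{domain} is reached.

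The proof also relies on a connected two-dimensional horizon and on two-derivative gravity. Disconnected horizons and higher-derivative corrections are natural places to look for violations.

\appendix
\section{Fluctuation equations}

Equations \eqref{stokes}--\eqref{flux} were derived in \cite{DGGM,DGGLM} for one gauge field and no graviton mass. They are the Einstein and Maxwell constraints on the horizon, for a perturbation that carries the DC sources and is regular in ingoing coordinates. The geometric side of these constraints does not depend on the matter content, so we only need the matter terms of \eqref{action}.

To first order the future horizon is generated by $\ell=\partial_t+v^i\partial_i$, which is orthogonal to $\partial_i$. The scalars and St\"uckelberg fields are independent of $t$, and
\begin{equation}
F^a_{i\mu}\ell^\mu=E^a_i+\partial_i\varphi^a+B_H^a\epsilon_{ij}v^j=e_i^a\ .
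\end{equation}
The component $T_{\mu\nu}\ell^\mu\ell^\nu$ is quadratic in the perturbation, so the constraint $\nabla\cdot v=0$ is unchanged. The momentum constraint of \cite{DGGLM} is
\begin{equation}\label{mom}
-2\nabla^ju_{ij}-2(dX)_{ij}v^j+\nabla_ip-4\pi T\zeta_i+T_{\mu i}\ell^\mu=0\ .
\end{equation}

Let $\mathcal X^{AB}=\partial\Phi^A\cdot\partial\Phi^B$. Up to a multiple of $g_{\mu\nu}$, which drops out of \eqref{mom}, the stress tensor is
\begin{equation}\label{stress}
T_{\mu\nu}=G_{IJ}\,\partial_\mu\phi^I\partial_\nu\phi^J-2\beta\,\mathcal D\,(\mathcal X^{-1})_{AB}\,\partial_\mu\Phi^A\partial_\nu\Phi^B+Z_{ab}F^a_{\mu\rho}F^{b\ \rho}_{\nu}\ .
\end{equation}
On the horizon $\mathcal X^{AB}=\gamma^{ij}\partial_i\Phi^A\partial_j\Phi^B$, so $(\mathcal X^{-1})_{AB}\,\partial_i\Phi^A\partial_j\Phi^B=\gamma_{ij}$. The first two terms of \eqref{stress} thus contribute $m_{ij}v^j$ to \eqref{mom}. For the third, write $g^{\mu\nu}=\gamma^{\mu\nu}-\ell^\mu n^\nu-n^\mu\ell^\nu$, where $n$ is the other null normal and $\ell\cdot n=-1$. With $E_H^a=F^a_{\mu\nu}\ell^\mu n^\nu$ we get
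\begin{equation}
Z_{ab}\,\ell^\mu F^a_{\mu\rho}F^{b\ \rho}_{i}=-Z_{ab}\big[(E_H^a+B_H^a\epsilon)\,e^b\big]_i\ .
\end{equation}
This gives \eqref{stokes}. The Maxwell constraints are linear in the $F^b$, so \eqref{cons} follows term by term from the case of one gauge field.

The equality of horizon and boundary fluxes follows from the spatial and radial components of two equations \cite[Secs.~2.3--2.4]{DGGLM}. One is the Maxwell equation. The other is the divergence of a heat two-form built from $\partial_t$, to which the gauge fields contribute bilinear terms that are now summed over $a$ and $b$. The remaining fields enter it only through $R^\mu{}_\nu(\partial_t)^\nu$. Since they do not depend on $t$, their contribution is parallel to $\partial_t$ and has no spatial or radial component. Hence \eqref{flux} is unchanged.

\end{document}
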